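\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\dd{\hbox{-}}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent(\thetbox) \emph{#1}\par\medskip}

\title[Minimal hitting sets in $P_5$-free graphs]{A short proof that $P_5$-free graphs are $\eta$-bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Hajebi, Li and Spirkl: the maximum stable sets of a $P_5$-free graph $G$ can all be hit by a set of vertices whose size is bounded by a function of the clique number $\omega(G)$.

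The proof shows that the hitting set need not be constructed, because every inclusion-wise minimal one is small. More precisely, a minimal hitting set contains no stable set on more than $2^{\omega(G)-1}$ vertices, and this is sharp. As a by-product, the super-exponential bound of the original proof becomes singly exponential.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background and motivation}
Graphs in this paper are finite and simple, and $\mathbb{N}=\{1,2,\ldots\}$. We write $\alpha(G)$, $\omega(G)$ and $\chi(G)$ for the stability number, the clique number and the chromatic number of a graph $G$. When $G$ is non-null, a \textit{hitting set} for $G$ is a set of vertices meeting every stable set of size $\alpha(G)$, and $\eta(G)$ is the minimum size of a hitting set. Interest in this parameter goes back to the following.

\begin{conjecture}[Bollob\'as, Erd\H{o}s and Tuza; see \cite{Alon}]
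For fixed $\delta>0$, the $n$-vertex graphs $G$ with $\alpha(G)\geq \delta n$ have $\eta(G)=o(n)$.
\end{conjecture}

By analogy with $\chi$-boundedness, Hajebi, Li and Spirkl \cite{HLS} call a class of graphs \textit{$\eta$-bounded} if $\eta$ is at most a function of $\omega$ on that class. They conjectured that the $H$-free graphs (those with no induced copy of $H$) form an $\eta$-bounded class whenever $H$ is a forest. Their main result is the case of the five-vertex path $P_5$:

\begin{theorem}[Hajebi, Li and Spirkl \cite{HLS}]\label{mainP5}
There is a function $f:\mathbb{N}\to\mathbb{N}$ such that $\eta(G)\leq f(\omega(G))$ for every non-null $P_5$-free graph $G$.
\end{theorem}

Ai, Liu, Xu and Zhou \cite{ALXZ} later settled the case where $H$ is a matching, by bounding the VC-dimension of the family of maximum stable sets. That dimension is unbounded for $P_5$-free graphs, as a disjoint union of edges shows, and we are not aware of a published proof of Theorem~\ref{mainP5} other than the original one. Our purpose is to give a much simpler proof.

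\subsection{Constructed vs.\ minimal hitting sets}
The proof in \cite{HLS} builds a hitting set. It distributes the maximum stable sets among structures called ``cradles'', and treats each cradle using an auxiliary ``rocker'' and a second induction nested inside the induction on $\omega$. The resulting bound is $2^{\Theta(\omega^3\log \omega)}$.

We start instead from an arbitrary hitting set that is \textit{minimal} under inclusion, and prove:

\begin{theorem}\label{mainminimal}
Let $G$ be a non-null $P_5$-free graph and let $W$ be a minimal hitting set for $G$. Then every stable subset of $W$ has at most $2^{\omega(G)-1}$ vertices. Consequently, $\eta(G)\leq |W|<2^{\omega(G)^2}$.
\end{theorem}

This contains Theorem~\ref{mainP5}, and its proof uses no outside results. If we do allow one, then we also obtain a singly exponential bound, which was asked for in \cite{HLS}.

\begin{corollary}\label{exponential}
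Every non-null $P_5$-free graph $G$ satisfies $\eta(G)\leq 2^{\omega(G)-1}\chi(G)\leq 8^{\omega(G)-1}$.
\end{corollary}
\begin{proof}
By Theorem~\ref{mainminimal}, a minimal hitting set has at most $2^{\omega(G)-1}$ vertices in each colour class of an optimal colouring. Gy\'arf\'as \cite{Gyarfas} proved that $\chi(G)\leq 4^{\omega(G)-1}$ for every $P_5$-free graph $G$.
\end{proof}

Nguyen \cite{Nguyen} recently showed that $P_5$-free graphs satisfy $\chi\leq \omega^d$ for an absolute constant $d$, which improves the bound further to $2^{\omega-1}\omega^d$. We do not settle the conjecture from \cite{HLS} that a polynomial bound holds.

Here is the idea behind Theorem~\ref{mainminimal}. By minimality, each $w\in W$ lies in a maximum stable set $S_w$ containing no other vertex of $W$. Any two vertices $u,w\in W$ are joined by a path within $S_u\cup S_w$, since otherwise an exchange between $S_u$ and $S_w$ would produce a maximum stable set missing $W$. A stable set whose vertices are pairwise joined in this way is covered by two neighbourhoods, and each of them inherits the same structure. So its size at most doubles when the clique number goes up by one.

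Some of the ingredients are familiar. Exchanging two stable sets on a component of their union is a classical device; see for instance Chv\'atal \cite{Chvatal}. The two induced paths used in Section~\ref{sec:minimal} reflect the well-known fact that connected bipartite $P_5$-free graphs have no induced two-edge matching. Inducting on $\omega$ through a few neighbourhoods is standard in $\chi$-boundedness, and our covering step is in the spirit of the theorem of Bacs\'o and Tuza \cite{BT} that every connected $P_5$-free graph has a dominating clique or a dominating induced three-vertex path. Finally, Ai, Liu, Xu and Zhou \cite{ALXZ} also extract an induced subgraph from maximum stable sets with prescribed intersections with a given set, which in their case is a shattered set.

Section~\ref{sec:prel} fixes notation. The doubling argument is in Section~\ref{sec:linked}, and the exchange argument, which finishes the proof, is in Section~\ref{sec:minimal}. Section~\ref{sec:sharp}, which the proof does not need, shows that $2^{\omega(G)-1}$ in Theorem~\ref{mainminimal} is best possible.

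\section{Notation and Terminology}\label{sec:prel}

Let $G$ be a graph. The subgraph induced by $X\subseteq V(G)$ is $G[X]$, and the set of neighbours of a vertex $v$ is $N(v)$. We write $p_1\dd\cdots\dd p_k$ for the path with vertices $p_1,\ldots,p_k$ in this order. Recall that a shortest path between two vertices of an induced subgraph of $G$ is an induced path in $G$.

We use the following standard form of Ramsey's theorem.

\begin{lemma}\label{ramsey}
Let $c\geq 0$ and $s\geq 1$ be integers. A graph $G$ with $\omega(G)\leq c$ and $\alpha(G)\leq s$ has fewer than $(s+1)^c$ vertices.
\end{lemma}
\begin{proof}
This is clear for $c=0$. For $c\geq 1$, induction gives $|N(v)\cup\{v\}|\leq (s+1)^{c-1}$ for every vertex $v$. As $v$ ranges over a maximal stable set, these sets cover $V(G)$, and so $|V(G)|\leq s(s+1)^{c-1}$.
\end{proof}

\section{Linked sets in $P_5$-free graphs}\label{sec:linked}

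Let us say that a stable set $I$ is \textit{linked} in a graph $G$ if there are stable sets $(S_w:w\in I)$ of $G$, with $w\in S_w$ for each $w\in I$, such that for all distinct $u,w\in I$:
\begin{itemize}
\item[(L1)] $u$ has a neighbour in $S_w$; and
\item[(L2)] every neighbour of $u$ in $S_w$ is adjacent to every neighbour of $w$ in $S_u$.
\end{itemize}
The sets $S_w$ are not required to be maximum, or even maximal. This is what allows us to pass to the neighbourhood of a vertex.

\begin{theorem}\label{linkedsmall}
Let $c\in\mathbb{N}$, let $G$ be a $P_5$-free graph with $\omega(G)\leq c$, and let $I$ be a linked stable set in $G$. Then $|I|\leq 2^{c-1}$.
\end{theorem}
\begin{proof}
We use induction on $c$. We may assume that $|I|\geq 2$; then $G$ has an edge by (L1), and so $c\geq 2$. Let $(S_w:w\in I)$ be as in the definition. Deleting all other vertices, we may assume that $V(G)=\bigcup_{w\in I}S_w$.

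\sta{\label{st:inherit}For every $v\in V(G)$, the set $I\cap N(v)$ is linked in $G[N(v)]$.}

We use the stable sets $S_w\cap N(v)$ for $w\in I\cap N(v)$. They inherit (L2). Suppose that (L1) fails, so there are distinct $z,w\in I\cap N(v)$ such that $z$ has no neighbour in $S_w\cap N(v)$. Choose $u\in I$ with $v\in S_u$. Then $u$ is not adjacent to $v$, and so $u\notin\{z,w\}$.

By (L1) in $G$, there are $x,y\in S_w$ with $x$ adjacent to $u$ and $y$ adjacent to $z$. Since $v$ is a neighbour of $w$ in $S_u$, (L2) says that every neighbour of $u$ in $S_w$ is adjacent to $v$. By our supposition, no neighbour of $z$ in $S_w$ is adjacent to $v$. Hence $x$ is adjacent to $v$ and not to $z$, while $y$ is adjacent to neither $v$ nor $u$. As $I$ and $S_w$ are stable, $u\dd x\dd v\dd z\dd y$ is an induced $P_5$. This contradiction proves \eqref{st:inherit}.

\sta{\label{st:cover}There are $a,b\in V(G)$ with $I\subseteq N(a)\cup N(b)$.}

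Fix $u\in I$. Call a pair $(a,b)$ of adjacent vertices \textit{good} if $a\in N(u)$ and $b\in S_u$, and say that it \textit{covers} the vertices in $I\cap (N(a)\cup N(b))$. Every good pair covers $u$. Also, for every $w\in I\setminus\{u\}$, there is a good pair $(a',b')$ such that $w$ is adjacent to $b'$ and not to $a'$: by (L1) and (L2), we can take $a'\in N(u)\cap S_w$ and $b'\in N(w)\cap S_u$.

Choose a good pair $(a,b)$ covering as many vertices as possible, and suppose that it does not cover some $w\in I$. Choose a good pair $(a',b')$ such that $w$ is adjacent to $b'$ and not to $a'$. If $a$ is adjacent to $b'$, then $(a,b')$ is also such a pair. So we may assume that
\[
\text{either $a=a'$, or $a$ is not adjacent to $b'$.}\tag{$*$}
\]
Since $(a',b')$ covers $w$, the choice of $(a,b)$ gives a vertex $z\in I\setminus\{w\}$ that is covered by $(a,b)$ and not by $(a',b')$.

Let $H=G[\{w,b',a',u,a,b,z\}]$, where the listed vertices need not be distinct. Then $H$ is connected. The only neighbour of $w$ in $H$ is $b'$, which is distinct from and non-adjacent to $z$. The neighbours of $z$ in $H$ lie in $\{a,b\}\setminus\{a'\}$, and none of them is adjacent to $b'$, by $(*)$ and because $b,b'\in S_u$. Thus a shortest path in $H$ from $w$ to $z$ has at least five vertices. This contradiction proves \eqref{st:cover}.

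\medskip

Let $a,b$ be as in \eqref{st:cover}. Both $G[N(a)]$ and $G[N(b)]$ have clique number at most $c-1$. By \eqref{st:inherit} and the induction hypothesis,
\[
|I|\leq |I\cap N(a)|+|I\cap N(b)|\leq 2^{c-2}+2^{c-2}=2^{c-1}.\qedhere
\]
\end{proof}

\section{Minimal hitting sets and proof of Theorem~\ref{mainP5}}\label{sec:minimal}

It remains to connect linked sets with hitting sets. We prove Theorem~\ref{mainminimal}, and with it Theorem~\ref{mainP5}, in the following form. Note that a minimal hitting set exists, since $V(G)$ is a hitting set.

\begin{theorem}\label{mainproof}
Let $G$ be a non-null $P_5$-free graph with $\omega(G)=c$, and let $W$ be a minimal hitting set for $G$. Then every stable subset of $W$ is linked in $G$. Consequently, $\alpha(G[W])\leq 2^{c-1}$ and $|W|<2^{c^2}$.
\end{theorem}
\begin{proof}
By the minimality of $W$, for each $w\in W$ there is a maximum stable set $S_w$ of $G$ with $S_w\cap W=\{w\}$. Let $u,w\in W$ be distinct and non-adjacent; we need to verify (L1) and (L2). Let $B=G[S_u\cup S_w]$.

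\sta{\label{st:exchange}The vertices $u$ and $w$ lie in the same component of $B$.}

Let $D$ be the vertex set of the component of $B$ containing $u$. The sets
\[
S=(S_u\setminus D)\cup (S_w\cap D)\qquad\text{and}\qquad S'=(S_w\setminus D)\cup (S_u\cap D)
\]
are stable, and $|S|+|S'|=|S_u|+|S_w|=2\alpha(G)$. So $S$ is a maximum stable set, and hence meets $W$. Since $S_u\setminus D$ is disjoint from $W$, it follows that $S_w\cap D$ meets $W$. Thus $w\in D$, which proves \eqref{st:exchange}.

\medskip

Every edge of $B$ has one end in $S_u\setminus S_w$ and the other in $S_w\setminus S_u$. So a shortest path in $B$ from $u$ to $w$ has an odd number of edges. Since $u,w$ are non-adjacent and $G$ is $P_5$-free, this path is of the form $u\dd a\dd b\dd w$ with $a\in S_w$ and $b\in S_u$. This gives (L1).

For (L2), let $x\in N(u)\cap S_w$ and $y\in N(w)\cap S_u$. Then $x$ is adjacent to $b$, as otherwise $x\dd u\dd a\dd b\dd w$ is an induced $P_5$. Therefore $x$ is adjacent to $y$, as otherwise $u\dd x\dd b\dd w\dd y$ is an induced $P_5$.

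We have shown that every stable subset of $W$ is linked in $G$. Theorem~\ref{linkedsmall} now gives $\alpha(G[W])\leq 2^{c-1}$, and Lemma~\ref{ramsey} gives $|W|<(2^{c-1}+1)^c\leq 2^{c^2}$.
\end{proof}

\section{Large minimal hitting sets}\label{sec:sharp}

We end by showing that the first bound in Theorem~\ref{mainminimal} is attained. In particular, a polynomial bound on $\eta$ cannot come from an arbitrary minimal hitting set.

\begin{theorem}\label{sharp}
For every $c\in\mathbb{N}$, there is a $P_5$-free graph $G_c$ with $\omega(G_c)=c$ that has a stable minimal hitting set $W_c$ of size $2^{c-1}$.
\end{theorem}
\begin{proof}
Let $G_1$ be a single vertex and let $W_1=V(G_1)$. Given $G_c$ and $W_c$, write $s=\alpha(G_c)$ and build $G_{c+1}$ from four disjoint parts $V_1,V_2,V_3,V_4$ as follows. Each of $V_1,V_4$ induces a copy of $G_c$, and each of $V_2,V_3$ is a stable set of size $s$. For $i\neq j$, a vertex of $V_i$ is adjacent to a vertex of $V_j$ exactly when $|i-j|=1$. Then $\omega(G_{c+1})=c+1$.

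An induced $P_5$ in $G_{c+1}$ cannot lie within one part, so it would meet some part in a set $X$ with $2\leq |X|\leq 4$. Each of its other vertices would be adjacent to all or none of $X$. Since $P_5$ has no such set $X$, the graph $G_{c+1}$ is $P_5$-free.

Let $W_{c+1}$ be the union of the two copies of $W_c$; this is a stable set of size $2^c$. The maximum stable sets of $G_{c+1}$ are the unions of two stable sets of size $s$ taken from distinct, non-consecutive parts. One of these parts is $V_1$ or $V_4$, so $W_{c+1}$ is a hitting set. For $w\in W_{c+1}\cap V_1$, the minimality of $W_c$ gives a stable set $S\subseteq V_1$ of size $s$ with $S\cap W_{c+1}=\{w\}$. Then $S\cup V_3$ is a maximum stable set meeting $W_{c+1}$ only in $w$. The case $w\in V_4$ is symmetric, and so $W_{c+1}$ is minimal.
\end{proof}

\end{document}
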